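# Combs in Souslin trees: a short proof of the Rinot–Shalev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rinot and Shalev derived the guessing principle $\clubsuit_{\mathrm{AD}}$ from Souslin trees that are sufficiently complete or regressive. Their ladders are made of vanishing branches. We give a shorter proof in which the ladders are made of combs: unions of pairwise incomparable intervals that split off one branch. One construction proves both parts of their theorem, and it works for every Souslin tree.

## 1. Introduction

Throughout, $\chi<\kappa$ are infinite regular cardinals and $E^\kappa_\chi=\{\alpha<\kappa:\operatorname{cf}\alpha=\chi\}$.

**Definition** ([RS, Definition 2.4]). Let $\mathcal S$ be a family of stationary subsets of $E^\kappa_\chi$. The principle $\clubsuit_{\mathrm{AD}}(\mathcal S,{<}\theta)$ asserts that there is a sequence $\langle\mathcal A_\alpha:\alpha\in\bigcup\mathcal S\rangle$ such that:

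1. Each $\mathcal A_\alpha$ consists of $\chi$ pairwise disjoint cofinal subsets of $\alpha$, called *ladders*.
2. $\sup(A\cap A')<\sup A$ for all distinct $A,A'\in\bigcup_\alpha\mathcal A_\alpha$.
3. For every $S\in\mathcal S$ and every $\mathcal B\subseteq[\kappa]^\kappa$ with $|\mathcal B|<\theta$, there are stationarily many $\alpha\in S$ such that $\sup(A\cap B)=\alpha$ for all $A\in\mathcal A_\alpha$ and $B\in\mathcal B$.

A *$\kappa$-Souslin tree* is a tree of size $\kappa$ with no chain or antichain of size $\kappa$. It is *$\chi$-complete* if every increasing sequence of length less than $\chi$ has an upper bound. The main result of [RS] is the following. We will not need the definition of "regressive".

**Theorem A** (Rinot–Shalev).

1. *If $\lambda$ is an infinite cardinal and there is a $\operatorname{cf}(\lambda)$-complete $\lambda^+$-Souslin tree, then $\clubsuit_{\mathrm{AD}}(\mathcal S,{<}\operatorname{cf}(\lambda))$ holds for every partition $\mathcal S$ of $E^{\lambda^+}_{\operatorname{cf}(\lambda)}$ into stationary sets.*
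2. *If there is a regressive $\kappa$-Souslin tree, then $\clubsuit_{\mathrm{AD}}(\mathcal S,{<}\omega)$ holds for every partition $\mathcal S$ of $E^\kappa_\omega$ into stationary sets.*

### Previous work

The proof in [RS] obtains almost disjointness from *vanishing* branches, that is, branches of limit length with no upper bound. It gives guessing on the set $V(T)$ of levels $\alpha$ such that every lower node lies on a vanishing branch of length $\alpha$ [RS, Theorem 2.23]. Two separate lemmas use completeness and regressivity to show that $V(T)$ is large.

Rinot, Yadai and You [RYY, §2] unified and generalized these two lemmas. They also showed that in $L$ there are Souslin trees with $V(T)=\emptyset$, already at $\aleph_2$ [RYY, Theorem A]. So the method of vanishing branches does not apply to every Souslin tree. Rinot, Shalev and Todorcevic [RST] derived $\clubsuit_{\mathrm{AD}}$ from other hypotheses, including a Luzin set and the stick principle. I know of no earlier proof of Theorem A that avoids vanishing branches.

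### What is new

We prove the following directly.

**Theorem 1.** *Suppose that there is a $\kappa$-Souslin tree, and let $\theta\le\chi$ be an infinite cardinal with $\kappa^{<\theta}=\kappa$. Then $\clubsuit_{\mathrm{AD}}(\mathcal S,{<}\theta)$ holds for every family $\mathcal S$ of pairwise disjoint stationary subsets of $E^\kappa_\chi$.*

For $\theta=\omega$ the arithmetic hypothesis is automatic. Thus Theorem A(2) holds without regressivity, and at every cofinality. In Theorem A(1), completeness serves only to give $\lambda^{<\operatorname{cf}\lambda}=\lambda$.

The idea is that a ladder need not follow one branch in order to meet a large set. It only needs to contain long intervals of branches. We take these intervals pairwise incomparable, and almost disjointness is then immediate. This removes the following parts of the proof in [RS]:

- the vanishing levels and both lemmas about them (Lemmas 2.19 and 2.21);
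- the preservation of regressivity when the tree is normalized;
- the proof that every ordinal of cofinality $\chi$ contains a cofinal antichain;
- the case analysis for almost disjointness;
- the final correction of the sizes of the families $\mathcal A_\alpha$.

From [RS] we keep the level-by-level enumeration of the tree, the assignment of small sets of nodes to stationary sets, the separation of ladders by immediate successors, and the use of antichains where no guessing is needed. Splitting off a chain to obtain an antichain is a classical device.

Beyond basic facts about clubs, the only result we quote is Solovay's theorem that every stationary subset of $\kappa$ can be partitioned into $\kappa$ stationary sets [J, Theorem 8.10].

## 2. Two standard facts

Both lemmas of this section are standard; compare [RS, Lemma 2.13, Proposition 2.16 and the end of the proof of Theorem 2.23]. We include the proofs.

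Let $(T,\preceq)$ be a $\kappa$-Souslin tree. We say that $y$ *extends* $x$ if $x\preceq y$. We write $\operatorname{ht}y$ for the height of $y$, put $y{\downarrow}=\{x:x\preceq y\}$, and write $y{\restriction}\gamma$ for the element of $y{\downarrow}$ of height $\gamma$. Each level $T_\gamma$, for $\gamma<\kappa$, is nonempty and has size less than $\kappa$. The minimal elements of any $X\subseteq T$ form an antichain, so there are fewer than $\kappa$ of them.

**Lemma 2.** *Let $\mu<\kappa$ be an infinite cardinal. By restricting $T$ to a cofinal set of levels, we can arrange that every node has at least $\mu$ extensions on every higher level. If $T$ is $\chi$-complete, it remains so.*

*Proof.* Let $X$ be the set of nodes with fewer than $\kappa$ extensions. Every element of $X$ extends a minimal one, so $|X|<\kappa$. Discard a bounded initial segment of levels containing $X$. Now every node has $\kappa$ extensions, and hence has extensions on every higher level.

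As there is no chain of size $\kappa$, every node has two incomparable extensions, and hence two extensions on every sufficiently high level. So we can recursively choose a cofinal $C\subseteq\kappa$ such that, for $\gamma<\gamma'$ in $C$, every node of $T_\gamma$ has two extensions in $T_{\gamma'}$. Choose a cofinal $L\subseteq C$ with at least $\mu$ points of $C$ between any two of its points.

Let $x\prec y$ have heights in $L$. For each $\gamma\in C\cap[\operatorname{ht}x,\operatorname{ht}y)$, choose a node on the level of $y$ that agrees with $y$ at level $\gamma$ but not at the next level in $C$. This gives at least $\mu$ distinct extensions of $x$, so the restriction to $L$ is as required. Completeness is preserved because an upper bound can be extended to a level in $L$. ∎

**Lemma 3.** *For every $B\in[T]^\kappa$ there are $w\in T$ and $f:\kappa\to\kappa$ with the following property. If $\gamma<\kappa$, $y\succeq w$ and $\operatorname{ht}y\ge f(\gamma)$, then $y$ extends an element of $B$ of height greater than $\gamma$.*

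*Proof.* For $X\subseteq T$, let $m(X)<\kappa$ exceed the heights of all minimal elements of $X$. Since the predecessors of a node are linearly ordered,

$$\text{if $\operatorname{ht}y\ge m(X)$ and $y$ has an extension in $X$, then $y$ extends an element of $X$.}\tag{$*$}$$

Let $X$ be the set of nodes with no extension in $B$, and pick $w\in B$ of height at least $m(X)$. Then $w$ extends no element of $X$, so by $(*)$ it has no extension in $X$. That is, every $y\succeq w$ has an extension in $B$.

Put $B_\gamma=\{b\in B:\operatorname{ht}b>\gamma\}$ and $f(\gamma)=m(B_\gamma)$, so that $f(\gamma)>\gamma$. If $y\succeq w$ and $\operatorname{ht}y\ge f(\gamma)$, then $y$ has an extension in $B_\gamma$. By $(*)$, it extends an element of $B_\gamma$. ∎

## 3. Proof of Theorem 1

Write $E=E^\kappa_\chi$, and take $T$ as in Lemma 2 with $\mu=\chi$. Enumerating $T$ level by level, we may assume that its underlying set is $\kappa$ and that $\operatorname{ht}:\kappa\to\kappa$ is nondecreasing. The words "bounded" and "cofinal" refer to the order of the ordinals.

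There are $\kappa$ nonempty subsets of $T$ of size less than $\theta$. By Solovay's theorem, we can assign such a set $W_\alpha$ to each $\alpha\in E$ so that every one of them is assigned stationarily often in every $S\in\mathcal S$.

### Almost disjointness

Call a cofinal subset $A$ of an ordinal $\alpha\in E$ *sparse* if

- **(a)** $A\cap y{\downarrow}$ is bounded in $\alpha$ for every $y\in T$;
- **(b)** for every $\xi<\alpha$, the set $A\cap\xi$ is covered by fewer than $\chi$ sets of the form $y{\downarrow}$.

Suppose that $A\subseteq\alpha$ and $A'\subseteq\alpha'$ are sparse, with $\alpha<\alpha'$. By (b), $A'\cap\alpha$ is covered by fewer than $\chi$ sets $y{\downarrow}$. By (a), each of them meets $A$ in a bounded subset of $\alpha$. As $\operatorname{cf}\alpha=\chi$, we get $\sup(A\cap A')<\alpha$.

So clauses 1 and 2 hold once each $\mathcal A_\alpha$ consists of $\chi$ pairwise disjoint sparse subsets of $\alpha$. Note also that a nonempty union of fewer than $\chi$ sparse subsets of $\alpha$ is sparse.

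### The ladders

Fix $\alpha\in E$. If a final segment of $\alpha$ lies in a single level, let $\mathcal A_\alpha$ consist of $\chi$ pairwise disjoint cofinal subsets of that segment, each of order type $\chi$. They are antichains of order type $\chi$, so they are sparse.

Otherwise $\alpha=\{x:\operatorname{ht}x<\delta\}$ for a limit ordinal $\delta$. A subset of $\alpha$ is then cofinal exactly when its heights are cofinal in $\delta$. In particular $\operatorname{cf}\delta=\chi$. Fix a strictly increasing continuous sequence $\langle\delta_i:i<\chi\rangle$ cofinal in $\delta$.

For each $w\in W_\alpha$, choose $s_w\in T_\delta$ comparable with $w$. Then, for $w\in W_\alpha$ and $i,j<\chi$, choose

- an immediate successor $x_{wij}$ of $s_w{\restriction}\delta_i$ that is not below $s_w$;
- an extension $y_{wij}$ of $x_{wij}$ on level $\delta_{i+1}$.

We take the nodes $x_{wij}$ all distinct. This is possible because we make $\chi$ choices, each from a set of size at least $\chi$. Define

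$$I_{wij}=\{z:x_{wij}\preceq z\preceq y_{wij}\},\qquad 
A^j_\alpha=\bigcup_{w\in W_\alpha}\ \bigcup_{i<\chi}I_{wij},\qquad 
\mathcal A_\alpha=\{A^j_\alpha:j<\chi\}.$$

We call $\bigcup_{i<\chi}I_{wij}$ a *comb*, and the intervals $I_{wij}$ its *teeth*.

The sets $A^j_\alpha$ are pairwise disjoint. Indeed, a node $z\in I_{wij}$ determines $i$ by $\delta_i<\operatorname{ht}z\le\delta_{i+1}$. It then determines $x_{wij}=z{\restriction}(\delta_i+1)$, and hence $j$.

Each comb is cofinal in $\alpha$, and we check that it is sparse. Its $i$-th tooth lies above $x_{wij}$, while all later teeth lie above $s_w{\restriction}(\delta_i+1)$, a different node on the same level. So a chain meets at most one tooth, which gives (a). An initial segment $\xi<\alpha$ meets only teeth with $\delta_i<\operatorname{ht}\xi$. There are fewer than $\chi$ of these, and $I_{wij}\subseteq y_{wij}{\downarrow}$, which gives (b).

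Since $|W_\alpha|<\chi$, each $A^j_\alpha$ is sparse. This proves clauses 1 and 2.

### Guessing

Let $S\in\mathcal S$ and $\mathcal B\subseteq[\kappa]^\kappa$ with $0<|\mathcal B|<\theta$. For each $B\in\mathcal B$, take $w_B$ and $f_B$ from Lemma 3. Let $\Gamma$ be the unbounded set of those $\gamma\in E$ that exceed every $\operatorname{ht}w_B$ and are closed under every $f_B$. The limit points $\alpha<\kappa$ of $\Gamma$ satisfying $\alpha=\{x:\operatorname{ht}x<\alpha\}$ form a club $D$.

Stationarily many $\alpha\in S\cap D$ have $W_\alpha=\{w_B:B\in\mathcal B\}$. Fix such an $\alpha$. Its ladders were built from combs, with $\delta=\alpha$. Fix $B\in\mathcal B$ and $j<\chi$, and put $w=w_B$.

Let $k<\chi$ be any index with $\delta_k\ge\operatorname{ht}w$, and choose $\gamma\in\Gamma$ with $\delta_k<\gamma<\alpha$. There is $i\ge k$ with

$$\delta_i<\gamma\le\delta_{i+1},$$

since otherwise continuity would give $\gamma=\delta_l$ for a limit ordinal $l<\chi$, contrary to $\operatorname{cf}\gamma=\chi$. Now

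$$y_{wij}\succeq s_w{\restriction}\delta_i\succeq w
\qquad\text{and}\qquad
\operatorname{ht}y_{wij}=\delta_{i+1}\ge\gamma>f_B(\delta_i).$$

By Lemma 3, $y_{wij}$ extends some $b\in B$ of height greater than $\delta_i$. This means that $b\in I_{wij}\subseteq A^j_\alpha$. As $k$ can be taken arbitrarily large, $\sup(A^j_\alpha\cap B)=\alpha$. This proves clause 3. ∎

## 4. Proof of Theorem A

Part (2) follows from Theorem 1 with $\theta=\chi=\omega$.

For part (1), take $\kappa=\lambda^+$ and $\theta=\chi=\operatorname{cf}\lambda$. We need only the standard fact that the hypothesis implies $\kappa^{<\chi}=\kappa$. To see it, apply Lemma 2 with $\mu=\lambda$ to the given $\chi$-complete tree. Recursively assign to each $\sigma\in{}^{<\chi}\lambda$ a node on level $\operatorname{dom}\sigma$, using $\lambda$ distinct immediate successors at successor steps and upper bounds at limit steps. Distinct sequences receive distinct nodes, all of height less than $\chi$. So $\lambda^{<\chi}=\lambda$. Every sequence in $\kappa$ of length less than $\chi$ is bounded, and hence $\kappa^{<\chi}=\kappa\cdot\lambda^{<\chi}=\kappa$. ∎

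## 5. Two variations

The proof of Theorem A is complete. We record two further uses of the same construction.

**More ladders.** Theorem 2.23 of [RS] allows $|\mathcal A_\alpha|$ to vary, and adds to clause 3 that $|\mathcal A_\alpha|\ge\mu$ for any prescribed cardinal $\mu<\kappa$. Combs give this too, with no restriction to $V(T)$.

In Lemma 2, leave at least $\chi+|\gamma|$ points of $C$ between each $\gamma\in L$ and the next point of $L$. In the restricted tree, a node of height $\eta$ then has at least $\chi+|\eta|$ immediate successors. Assign to each $\alpha\in E$ a pair $(W_\alpha,\mu_\alpha)$, where $\mu_\alpha\in[\chi,\kappa)$ is a cardinal, so that every pair occurs stationarily often in every $S\in\mathcal S$. Whenever $\mu_\alpha<\delta$, start with $\delta_0=\mu_\alpha$ and let $j$ range over $\mu_\alpha$. The verification is unchanged.

**Guessing on a club.** When $\kappa=\chi^+$, neither the sets $W_\alpha$ nor any cardinal arithmetic is needed, and the conclusion is stronger.

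**Theorem 4.** *Suppose that $\kappa=\chi^+$ and there is a $\kappa$-Souslin tree. Then some sequence $\langle\mathcal A_\alpha:\alpha\in E^\kappa_\chi\rangle$ satisfies clauses 1 and 2 and has the following property. For every $B\in[\kappa]^\kappa$ there is a club $D$ such that $\sup(A\cap B)=\alpha$ for all $\alpha\in D\cap E^\kappa_\chi$ and $A\in\mathcal A_\alpha$. In particular, $\clubsuit_{\mathrm{AD}}(\mathcal S,{<}\kappa)$ holds for the family $\mathcal S$ of all stationary subsets of $E^\kappa_\chi$.*

*Proof.* In the comb construction, replace the nodes $s_w$ by an enumeration $\langle s_l:l<\chi\rangle$ of the whole level $T_\delta$. For $l\le i<\chi$ and $j<\chi$, choose an immediate successor $x_{lij}$ of $s_l{\restriction}\delta_i$ that lies below no $s_n$ with $n\le i$. This excludes fewer than $\chi$ successors, so we can again take these nodes all distinct. Define the teeth as before, and let $A^j_\alpha=\bigcup_{l\le i<\chi}I_{lij}$.

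Disjointness holds as before. So does (b), since each $i$ contributes fewer than $\chi$ teeth to $A^j_\alpha$. Condition (a) is clear when $\operatorname{ht}y<\delta$. Otherwise $y{\restriction}\delta=s_n$ for some $n$, and $y{\downarrow}$ misses every tooth with $i\ge n$.

Given $B$, define $D$ as in Section 3 for $\mathcal B=\{B\}$. For every $\alpha\in D\cap E^\kappa_\chi$, some $s_l$ extends $w_B$. The guessing argument applies to the teeth $I_{lij}$ once we take $k\ge l$. The last assertion follows by intersecting fewer than $\kappa$ clubs. ∎
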